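\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\def\bR{\mathbb R}
\def\bN{\mathbb N}
\def\bX{\mathbb X}
\def\bY{\mathbb Y}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\sD{\mathscr D}
\def\sfL{\mathsf L}
\def\sfR{\mathsf R}
\def\sfT{\mathsf T}
\def\up{\upsilon}
\def\Gh{\widehat G}
\def\id{{\rm I}}
\def\Op{{\rm Op}}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Symbols of type $(\rho,\delta)$ on filtered manifolds}
\author{Claude}
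\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermanian-Kammerer, Fischer and Flynn constructed a calculus of type $(1,0)$ on filtered manifolds, with operator-valued symbols on the duals of the osculating groups. We extend it to type $(\rho,\delta)$ and find the exact range of validity. If the weights of the filtration run from $1$ to $\up_n$, the quantization yields frame-independent classes whose operators of order $0$ are locally $L^2$-bounded if and only if $\up_n(1-\rho)\le\delta\le\rho$ and $\delta<1$. In this whole range, including $\rho=\delta$, we prove stability under composition and adjoint, continuity on the adapted Sobolev spaces, and an intrinsic characterisation of Beals type. For $\delta<\rho$ we obtain principal symbols and parametrices. The osculating groups may vary from point to point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

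\subsection{Symbolic calculi and their type}
H\"ormander introduced the classes $S^m_{\rho,\delta}$ in order to accommodate parametrices of hypoelliptic operators \cite{H1}. On a manifold, their natural range is $1-\rho\le\delta\le\rho$, $\delta<1$. The first inequality comes from changes of coordinates and the others from $L^2$-boundedness \cite{CV,Ch,H2}.

On a filtered manifold, polyhomogeneous operators are described by the groupoid calculus of van Erp and Yuncken \cite{vEY}, which builds on \cite{DS} and generalises the Heisenberg calculus \cite{BG}. Fermanian-Kammerer, Fischer and Flynn \cite{FFF} embedded it into a calculus with full operator-valued symbols of type $(1,0)$. In their introduction, they state the expectation that their approach extends to type $(\rho,\delta)$.

On a single graded group with its left-invariant frame, classes of type $(\rho,\delta)$ were developed by Fischer and Ruzhansky \cite{FR}; see also \cite{CDR,FRR}. There, the frame and the group law are both fixed. Geometric invariance was studied for semiclassical operators on groups in \cite{FFF0}. Recent work on manifolds includes a semiclassical calculus in the contact case \cite{Be}, a log-polyhomogeneous calculus \cite{McD} and a multi-graded one \cite{Mo}. To our knowledge, none of these constructions covers $\rho<1$ or $\delta>0$ on a general filtered manifold.

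We show that the extension exists, but not in all of H\"ormander's range: the range shrinks as the depth of the filtration grows.

\subsection{Main results}
We use the setting of \cite{FFF}. Let $M$ be a manifold of dimension $n\ge1$, with a smooth positive measure $dx$ and a filtration of $TM$ by subbundles $H^1\subseteq H^2\subseteq\cdots$ such that $[\Gamma(H^i),\Gamma(H^j)]\subset\Gamma(H^{i+j})$. Let $\up_1\le\dots\le\up_n$ be its weights, $Q=\sum\up_j$ and $[\alpha]=\sum\up_j\alpha_j$. An adapted frame $\bX=(X_1,\dots,X_n)$ on an open set $U$ gives a basis $\langle X_j\rangle_x$ of the osculating algebra, and identifies the osculating group $G_xM$ with $\bR^n$ equipped with a law $*_x$. With $\nu$ twice the least common multiple of the weights, we use the positive Rockland operator
\[
\cR_x=\sum_j(-1)^{\nu/(2\up_j)}\langle X_j\rangle_x^{\nu/\up_j}.
\]

A symbol $\sigma=\{\sigma(x,\pi):x\in U,\ \pi\in\Gh_xM\}$ is the fibrewise group Fourier transform of a convolution kernel $\kappa\in C^\infty(U,\cS'(\bR^n))$. The symbol $\Delta^\alpha D_\bX^\beta\sigma$ has kernel $v^\alpha\bX_x^\beta\kappa_x(v)$. Given a cut-off $\chi$ equal to $1$ near the diagonal, the quantization is
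\[
\Op^{\bX,\chi}(\sigma)f(x)=\int_{\bR^n}\kappa_x(v)\,(\chi(x,\cdot)f)(\exp_x^\bX(-v))\,dv,
\]
where $\exp^\bX_xv$ is the image of $x$ under the time-one flow of $\sum v_jX_j$. We say that a field $\tau(x,\pi)$ has \emph{Sobolev order} $m$ when, for every $s\in\bR$ and every compact $C\subset U$,
\[
\sup_{x\in C}\big\|(\id+\widehat\cR_x)^{\frac{s-m}\nu}\,\tau(x)\,(\id+\widehat\cR_x)^{-\frac s\nu}\big\|_{L^\infty(\Gh_xM)}<\infty .
\]
In other words, its convolution operator maps $L^2_s(G_xM)$ to $L^2_{s-m}(G_xM)$ for all $s$, locally uniformly in $x$.

\begin{definition}
Let $\rho,\delta\in[0,1]$. The Fr\'echet space $S^m_{\rho,\delta}(\bX)$ consists of the symbols $\sigma$ such that $\Delta^\alpha D^\beta_\bX\sigma$ has Sobolev order $m-\rho[\alpha]+\delta[\beta]$ for all $\alpha,\beta$. We denote by $\Psi^m_{\rho,\delta}(\bX)$ the set of operators $\Op^{\bX,\chi}(\sigma)+S$ with $\sigma\in S^m_{\rho,\delta}(\bX)$, $\chi$ a cut-off and $S$ smoothing.
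\end{definition}

These are the symbols of \cite{FFF} when $(\rho,\delta)=(1,0)$, and locally those of \cite{FR} on a graded group. The hypothesis $H^1\ne0$ in our first theorem means that $\up_1=1$. It holds, in particular, on every equiregular subRiemannian manifold.

\begin{theorem}\label{thm:range}
Assume that $H^1\neq0$ and let $\rho,\delta\in[0,1]$. The following are equivalent.
\begin{itemize}
\item[(i)] $\up_n(1-\rho)\le\delta\le\rho$ and $\delta<1$.
\item[(ii)] For any two adapted frames on the same open set, $\Psi^0_{\rho,\delta}(\bX)=\Psi^0_{\rho,\delta}(\bY)$, and these operators are continuous from $L^2_{comp}$ to $L^2_{loc}$.
\end{itemize}
\end{theorem}

On a contact manifold, the range is thus $2(1-\rho)\le\delta\le\rho$, $\delta<1$, and the type $(\frac23,\frac23)$ takes the place of $(\frac12,\frac12)$.

The calculus itself is constructed for arbitrary weights. Set $\up_j^+=\min\{[\alpha]:[\alpha]>\up_j\}$. We call $(\rho,\delta)\in[0,1]^2$ \emph{admissible} when
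\begin{gather}
\up_n(1-\rho)\le\up_1\delta,\qquad\delta\le\rho,\qquad\delta<1,\label{eq:A}\\
\rho\,\up_j^+\ge\up_j,\qquad j=1,\dots,n.\label{eq:B}
\end{gather}
In this case $\rho\ge1/2$, and we put
\[
\theta=\min\big\{\up_1(\rho-\delta),\ \min_j(\rho\up_j^+-\up_j)\big\}\ge0 .
\]
If $\up_1$ divides all the weights, then $\up_j^+=\up_j+\up_1$. Hence \eqref{eq:B} follows from \eqref{eq:A}, and $\theta=\up_1(\rho-\delta)$.

\begin{theorem}\label{thm:calculus}
Let $M$ be any filtered manifold and let $(\rho,\delta)$ be admissible.
\begin{enumerate}
\item The classes $S^m_{\rho,\delta}(\bX)$ and $\Psi^m_{\rho,\delta}(\bX)$ do not depend on $\bX$. They define global classes $S^m_{\rho,\delta}(\Gh M)$ and $\Psi^m_{\rho,\delta}(M)$, the integral kernels being required to be smooth off the diagonal.
\item The classes $\Psi^m_{\rho,\delta}(M)$ are stable under adjoint. If $P_i\in\Psi^{m_i}_{\rho,\delta}(M)$, $i=1,2$, and one of them is properly supported, then $P_1P_2\in\Psi^{m_1+m_2}_{\rho,\delta}(M)$. The symbols likewise form a filtered $*$-algebra.
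\item Every $P\in\Psi^m_{\rho,\delta}(M)$ is continuous from $L^2_{s,comp}(M)$ to $L^2_{s-m,loc}(M)$ for all $s\in\bR$.
\item If $\theta>0$, the local symbols induce a canonical isomorphism
\[
\Psi^m_{\rho,\delta}(M)/\Psi^{m-\theta}_{\rho,\delta}(M)\longrightarrow S^m_{\rho,\delta}(\Gh M)/S^{m-\theta}_{\rho,\delta}(\Gh M),
\]
the principal symbol, which respects products and adjoints.
\end{enumerate}
\end{theorem}

We also characterise $\Psi^m_{\rho,\delta}(M)$ without frames or representations (Theorem~\ref{thm:beals}), and determine when parametrices exist (Theorem~\ref{thm:parametrix}).

Condition \eqref{eq:A} is necessary for property (ii) on every filtered manifold (Proposition~\ref{prop:necessary}). When $\up_1$ does not divide the other weights, \eqref{eq:B} may be an additional restriction. It cannot be dropped in general (Example~\ref{ex:223}), but we do not determine the exact range on each such manifold.

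\subsection{Ingredients of the proofs}
The proofs in \cite{FFF} rely on asymptotic expansions whose terms decrease in order. These are not available when $\rho=\delta$. Moreover, a bound for a convolution operator on one osculating group is not by itself a bound on a neighbouring one.

We use instead the deformation underlying the tangent groupoid \cite{vEY}. It equips a single space of kernels with products $\star_t$ and operator norms $\|\cdot\|_t$, $t\in[0,1]$. The value $t=0$ corresponds to symbols and $t=1$ to operators on $M$. For each $t$, we define a class $\cK^m_t$ by operator bounds on the derivatives and moments of a kernel. A Leibniz rule shows that these classes form an algebra for $\star_t$.

The main point is that $\cK^m_t$ \emph{does not depend on $t$}. The inclusion $\cK_0^m\subset\cK_1^m$ is a Calder\'on--Vaillancourt theorem, and the reverse inclusion is an analogue of Beals' theorem \cite{B}. Both follow from one comparison of norms, Theorem~\ref{thm:compare}. Its proof adapts the classical devices of localising at the critical scale and freezing variables by Fourier series, for which see \cite{CM}. A related freezing argument is used for type $(1,0)$ in \cite[Section 7.2]{FFF}.

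\subsection{Organisation of the paper}
Section~\ref{sec:geom} describes the deformation and the differential operators acting on kernels. Section~\ref{sec:LP} defines the order of a kernel for each $t$, and Section~\ref{sec:compare} compares the norms. The local calculus is developed in Section~\ref{sec:local} and the global one in Section~\ref{sec:global}. Section~\ref{sec:sharp} contains the counterexamples which complete the proof of Theorem~\ref{thm:range}.

\section{Geometric maps and their action on kernels}\label{sec:geom}

In this section, we collect the results that we import, introduce the deformation, and measure the size of the vector fields it produces.

\subsection{Conventions and known facts}
We fix an adapted frame near a point $x_0$ and write $\exp_x$ for $\exp_x^\bX$ and $\ln_x$ for its inverse. The dilations are $r\cdot v=(r^{\up_j}v_j)_j$, and $|v|=(\sum v_j^{\nu/\up_j})^{1/\nu}$.

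Let $a$ be a smooth function of vector variables $u,v,w,\ldots$ near $0\in\bR^n$, and of parameters such as $x$ and $t$. We write $\val a\ge d$ when $a(r\cdot u,r\cdot v,\dots)=O(r^d)$ as $r\to0$. By Taylor's formula, $a$ is then a finite sum of monomials of homogeneous degree at least $d$ with smooth coefficients. In particular, $\val a>\up_j$ implies $\val a\ge\up_j^+$. A vector field $Z=\sum z_j\partial_{w_j}$ in one vector variable is called \emph{vertical}. It has \emph{weight} $\ge d$ when $\val z_j\ge\up_j+d$ for all $j$. Its transpose for the Lebesgue measure is denoted by $Z^\sfT$.

We use the following facts.
\begin{itemize}
\item[(F1)] \cite[Sections 4.2, 4.3]{FFF} The $j$th component of $\ln_x\exp_{\exp_xv}w-v*_xw$ has valuation $>\up_j$. If $\bY$ is another adapted frame, the same holds for $\ln_x^\bY\exp^\bX_xv-\phi_0(x,v)$, where $\phi_0(x,\cdot)$ is the linear change from $\langle\bX\rangle_x$- to $\langle\bY\rangle_x$-coordinates.
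\item[(F2)] \cite[Chapter 4]{FR}, \cite[Sections 2.3, 5.3]{FFF} A product of the $\langle X_j\rangle_x$ of homogeneous degree $d$ has Sobolev order $d$. For some $s_0$, the space $L^2_{s_0}(G_xM)$ embeds in the bounded continuous functions, locally uniformly in $x$.
\item[(F3)] \cite[Sections 5.4, 9.4, 9.5]{FFF} The symbol $(\id+\widehat\cR)^{s/\nu}$ is in $S^s_{1,0}$. Its quantization $\Lambda_s$ has a left parametrix $\Lambda_s'\in\Psi^{-s}_{1,0}$, say $\Lambda_s'\Lambda_s=\id+S_s$. On distributions supported in a fixed compact set, the adapted Sobolev norm of order $s$ is equivalent to $\|\Lambda_sf\|_{L^2}+\|S_sf\|_{L^2}$. Moreover, $\bigcap_sL^2_{s,loc}=C^\infty$ and $\bigcup_sL^2_{s,comp}=\mathcal E'$. See also \cite{DH} for these spaces.
\end{itemize}

A \emph{kernel} will be a distribution $k(x,v)$, smooth in $x$, with compact support near $(x_0,0)$. It corresponds to the convolution kernel $\kappa_x(v)=k(x,-v)$. Up to the end of Section~\ref{sec:local}, all statements concern kernels supported in a sufficiently small neighbourhood of $(x_0,0)$. This makes all products well defined: they have a bounded number of factors, apart from factors supported arbitrarily close to $\{v=0\}$.

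\subsection{The deformation}
For $0<t\le1$, set
\[
E_t(x,v)=\exp_x(t\cdot v),\qquad p_t(x;v,w)=t^{-1}\cdot\ln_x E_t(E_t(x,v),w).
\]
By (F1), these maps extend smoothly to $t=0$, with $E_0(x,v)=x$ and $p_0(x;v,w)=v*_xw$. They satisfy
\begin{equation}\label{eq:scaling}
E_t(x,r\cdot v)=E_{rt}(x,v),\qquad p_t(x;r\cdot v,r\cdot w)=r\cdot p_{rt}(x;v,w).
\end{equation}
For a kernel $k$ and $t>0$, we define operators on $M$ and on $G_xM$ by
\[
\Op_t(k)f(x)=\int k(x,v)f(E_t(x,v))\,dv,\qquad T_kf(u)=\int k(x,v)f(u*_xv)\,dv.
\]
Thus $\Op_1$ is the quantization, and $T_k$ is the convolution operator given by the symbol at $x$. We write $\|k\|_t$ for the norm of $\Op_t(k)$ on $L^2(M)$, and $\|k\|_0$ for the supremum over $x$ of the norm of $T_k$ on $L^2(G_xM)$. For every $t\in[0,1]$, composition corresponds to the product
\begin{equation}\label{eq:product}
\int(k_1\star_tk_2)(x,z)\varphi(z)\,dz=\iint k_1(x,v)\,k_2(E_t(x,v),w)\,\varphi(p_t(x;v,w))\,dw\,dv .
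\end{equation}
This product is smooth if $k_2$ is smooth. The adjoint corresponds to
\begin{equation}\label{eq:adjoint}
k^{\dagger_t}(x,v)=J_t(x,v)\,\overline{k(E_t(x,v),-v)},
\end{equation}
where $J_t$ is the Jacobian of $x\mapsto E_t(x,v)$ for $dx$. Minkowski's inequality gives $\|k\|_t\lesssim\int\sup_x|k(x,v)|\,dv$.

Consider the vertical fields
\[
L_j^t=\partial_{w_j}p_t(x;v,w)|_{w=0}\cdot\partial_v,\qquad R_j^t=\partial_{w_j}p_t(x;w,v)|_{w=0}\cdot\partial_v .
\]
The fields $L_j=L_j^0$ and $R_j=R_j^0$ are the left- and right-invariant fields of $G_xM$. Let $D_j$ denote $X_j$ acting on $x$ at fixed $v$, and let $\xi_j=-\partial_{v_j}\delta_0$. By \eqref{eq:product},
\begin{equation}\label{eq:LR}
\sfL_j^tk:=k\star_t\xi_j=(L_j^t)^\sfT k,\qquad \sfR_j^tk:=\xi_j\star_tk=t^{\up_j}D_jk+(R_j^t)^\sfT k.
\end{equation}

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item The fields $L_j^t,R_j^t$ have weight $\ge-\up_j$, and $L_j^t-L_j^{t'}$, $R_j^t-R_j^{t'}$ have weight $>-\up_j$. A vertical field has weight $\ge d$ if and only if it equals $\sum c_jL_j^t$ with $\val c_j\ge\up_j+d$. The same holds with $R^t_j$, and the base point of these fields may depend smoothly on the other variables.
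\item The $X_j$-components of $X_{i,x}E_t$ and $\partial_{v_i}E_t$ have valuation $\ge\up_j-\up_i$. That of $\partial_tE_t$ has valuation $\ge\up_j$.
\item The vertical fields in $w$ given by $Z_i=(\partial_wp_t)^{-1}X_{i,x}p_t$ and $Z_0=(\partial_wp_t)^{-1}\partial_tp_t$ have weights $\ge0$ and $\ge1$ respectively, valuations being taken in $(v,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:scaling}, the pull-back of $r^{\up_j}L_j^t$ under the dilation by $r$ is $L_j^{rt}$. These fields form a frame which is smooth down to $r=0$, where it does not depend on $t$. This gives the weights. It also shows that the matrix expressing $(L_j^t)$ in terms of $(\partial_{v_l})$, and its inverse, have $(j,l)$ entry of valuation $\ge\up_l-\up_j$ for every base point. The same applies to $R^t_j$, which proves (1).

The push-forward of $X_i$ by the time-one flow of $V=\sum v_lX_l$ has the Taylor series $\sum_p(-{\rm ad}\,V)^pX_i/p!$ in $v$. The coefficient of $v^\alpha$ is a section of $H^{\up_i+[\alpha]}$, which gives the first assertion of (2). The second follows from (1), because $L_j^1$ is $X_j$ read in the chart $\exp_x$. The third follows from $\partial_tE_t=\sum\up_it^{\up_i-1}v_i(\partial_{v_i}E_1)(x,t\cdot v)$.

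Finally, the pull-backs of $Z_i(t)$ and $Z_0(t)$ under the dilation by $r$ are $Z_i(rt)$ and $rZ_0(rt)$. This proves (3).
\end{proof}

\subsection{The cost of a differential operator}
Here $(\rho,\delta)$ is admissible. We assign \emph{costs} to the following operators on kernels, which we call \emph{letters}:
\[
\begin{array}{c|cccc}
\text{letter}&\text{smooth function of }(x,v)&v_j&D_j&L_j,\ R_j\\\hline
\text{cost}&0&-\rho\up_j&\delta\up_j&\up_j
\end{array}
\]
The cost of a word is the sum of the costs of its letters, and $\sD^c$ is the space of finite sums of words of cost at most $c$. A subset of $\sD^c$ is \emph{bounded} when the number and length of the words are bounded and the functions stay in a bounded subset of $C^\infty$. A function of valuation $\ge d$ belongs to $\sD^{-\rho d}$.

\begin{lemma}\label{lem:cost}
The following statements hold uniformly in $t,t'\in[0,1]$.
\begin{enumerate}
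\item A vertical field of weight $\ge0$ and its transpose are in $\sD^{\delta\up_1}$. If the weight is positive, they are in $\sD^{-\theta}$.
\item Replacing the letters $L_j,R_j$ by $\sfL_j^t,\sfR^t_j$ does not change $\sD^c$. There is $\eta\in(0,1]$ such that $\sfL_j^t-\sfL_j^{t'}$ and $\sfR_j^t-\sfR_j^{t'}$ are in $\sD^{\up_j-\eta}$.
\item Every element of $\sD^c$ is a finite sum of words $W\,a\,v^\alpha D^\beta$ of cost at most $c$, where $a$ is smooth and $W$ is a word in the $\sfL_j^t,\sfR_j^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the field as $\sum c_jL_j$, with transpose $-\sum L_j\circ c_j$. By Lemma~\ref{lem:geom}, the $j$th term costs at most $(1-\rho)\up_j\le\delta\up_1$ in the first case, and at most $\up_j-\rho\up_j^+\le-\theta$ in the second.

(2) The field $L_i^t-L_i^{t'}$ is a sum of terms $av^\alpha L_j^{t'}$ with $[\alpha]+\up_i>\up_j$, hence with $[\alpha]+\up_i\ge\up_j^+$. If $L_j^{t'}$ is given the cost $\up_j$, such a term costs
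\[
\up_j-\rho[\alpha]\le\rho\up_i-\theta\le\up_i-(1-\rho+\theta).
\]
The same holds for $R_i^t-R_i^{t'}$. With \eqref{eq:LR}, this proves both assertions, for $\eta=\min(1-\delta,1-\rho+\theta)$. This number is positive, since $\theta>0$ when $\rho=1$.

(3) We reorder the letters by induction on the number of derivatives in a word. It suffices to check that each commutator which arises costs no more than its two factors together. This is clear for the commutators with smooth functions, and for $[D_i,D_j]$, which involves only the $D_l$ with $\up_l\le\up_i+\up_j$. The function $[L_j^t,v_l]$ has valuation $\ge\up_l-\up_j$, so it costs at most $\up_j-\rho\up_l$. The vertical field $[D_i,L_j^t]$ has weight $\ge-\up_j$, so it costs at most
\[
\max_l\big(\up_l-\rho(\up_l-\up_j)\big)\le\up_j+(1-\rho)\up_n\le\up_j+\delta\up_i .
\]
The fields $R_j^t$ are treated in the same way.
\end{proof}

\section{Littlewood--Paley families and the order of a kernel}\label{sec:LP}

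In this section, which does not involve $(\rho,\delta)$, we define the order of a kernel for each product $\star_t$. The indices $\lambda,\mu$ run over $\{1,2,4,\dots\}$, and $\epsilon(\mu,\lambda)=\min(\mu/\lambda,\lambda/\mu)$. From now on, every inclusion or mapping property between classes of kernels includes the assertion that bounded sets go to bounded sets, uniformly in $t,t'\in[0,1]$.

\subsection{Oscillating families}
\begin{definition}
An \emph{LP family} is a family $(f_\lambda)$ of smooth kernels, supported in a fixed small box, such that
\begin{itemize}
\item[(a)] $\lambda^{-Q}f_\lambda(x,\lambda^{-1}\cdot v)$ is bounded in $C^\infty(U,\cS(\bR^n))$;
\item[(b)] $\int f_\lambda(x,v)v^\alpha dv=O(\lambda^{-\infty})$ in $C^\infty(U)$ for every $\alpha$.
\end{itemize}
A set of LP families is bounded when these conditions hold uniformly.
\end{definition}

By (a), we have $\|f_\lambda\|_t\lesssim1$. By (a) and Taylor's formula, (b) holds with any smooth function in place of $v^\alpha$. So $f_\lambda=O(\lambda^{-\infty})$ in $C^\infty(U,\mathcal E')$, and the dyadic series below converge absolutely in that space.

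LP families are stable under $D_j$, under $\lambda^{-\up_j}\partial_{v_j}$, and under multiplication by $\lambda^da$ when $\val a\ge d$. They are therefore stable under $\lambda^{-\up_j}\sfL_j^t$ and $\lambda^{-\up_j}\sfR_j^t$. They are also stable under $\dagger_t$: (a) is clear from \eqref{eq:adjoint}, and (b) follows by Taylor expanding the first argument of $f_\lambda$ at $x$.

Take $\varphi\in\cS(\bR^n)$ whose Euclidean Fourier transform is $1$ near $0$. Take cut-offs $\vartheta(x)$ and $\chi_0(v)$, equal to $1$ near $x_0$ and $0$. The formula
\[
\sum_{\mu\le\lambda}\psi_\mu(x,v)=\vartheta(x)\chi_0(v)\lambda^Q\varphi(\lambda\cdot v)
\]
defines an LP family with $\sum\psi_\lambda=\vartheta\delta_0$. The support of $\chi_0$ may be arbitrarily small. We always take $\vartheta=1$ on a set large enough for $\vartheta\delta_0$ to act as the unit on the kernels under consideration.

\begin{definition}
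A vector space $\cF$ of families of smooth kernels is \emph{$t$-oscillating} when it is stable under $\lambda^{-\up_j}\sfL^t_j$ and $\lambda^{-\up_j}\sfR^t_j$, and there is $\eta>0$ such that every $f\in\cF$ can be written as
\begin{equation}\label{eq:division}
f_\lambda=\sum_j\lambda^{-\up_j}\sfL_j^tf_\lambda^j+\lambda^{-\eta}f_\lambda^0,\qquad f^0,\dots,f^n\in\cF,
\end{equation}
and also in the same form with $\sfR_j^t$.
\end{definition}

\begin{lemma}\label{lem:osc}
\begin{enumerate}
\item The LP families supported in a given box form a $t$-oscillating space, with $\eta=1$.
\item If $\cF,\cF'$ are $t$-oscillating, $f\in\cF$, $g\in\cF'$ and $N\in\bN$, then
\begin{equation}\label{eq:factor}
f_\mu\star_tg_\lambda=\epsilon(\mu,\lambda)^N\sum_ic_i(\mu,\lambda)\,f^i_\mu\star_tg^i_\lambda,
\end{equation}
where the sum is finite, $f^i\in\cF$, $g^i\in\cF'$ and $|c_i|\le1$.
\end{enumerate}
\end{lemma}

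\begin{proof}
(1) Let $h\in C_c^\infty(\bR)$ have small support and integral $1$. The family $\tilde f_\lambda=\lambda^{\up_1}h(\lambda^{\up_1}v_1)\int f_\lambda\,dv_1$ is LP. So is $\lambda^{\up_1}\int_{-\infty}^{v_1}(f_\lambda-\tilde f_\lambda)$, as one sees by integrating by parts in (b). Repeating this in the other variables gives
\[
f_\lambda=\sum_j\lambda^{-\up_j}\partial_{v_j}f_\lambda^j+\Big(\int f_\lambda\,dv\Big)\prod_j\lambda^{\up_j}h(\lambda^{\up_j}v_j),
\]
with LP families $f^j$. The last term is $O(\lambda^{-\infty})$ in $C^\infty$. By Lemma~\ref{lem:geom} and transposition, $\partial_{v_j}=\sum_l(L_l^t)^\sfT\circ c_{jl}$ with $\val c_{jl}\ge\up_l-\up_j$. This yields \eqref{eq:division}. For $\sfR^t_l$, the additional terms $\lambda^{-\up_l}t^{\up_l}D_l$ go into the remainder.

(2) If $\mu\ge\lambda$, then \eqref{eq:division} and associativity give
\[
f_\mu\star_tg_\lambda=\sum_j(\lambda/\mu)^{\up_j}f_\mu^j\star_t(\lambda^{-\up_j}\sfR_j^tg_\lambda)+\mu^{-\eta}f_\mu^0\star_tg_\lambda .
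\]
We iterate this identity. The case $\mu<\lambda$ is symmetric.
\end{proof}

\subsection{The order of a kernel}
\begin{definition}
A kernel $k$ belongs to $\cO_t^m$ when, for every $N$,
\begin{equation}\label{eq:order}
\|f_\mu\star_tk\star_tg_\lambda\|_t\le C_N\lambda^m\epsilon(\mu,\lambda)^N,
\end{equation}
uniformly for $f,g$ in bounded sets of LP families. A subset of $\cO^m_t$ is bounded when these constants are uniform.
\end{definition}

The size of the box supporting $f$ and $g$ is immaterial. To see this, insert $k=\sum\psi_{\mu'}\star_tk\star_t\psi_{\lambda'}$ into \eqref{eq:order} and use \eqref{eq:factor}.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item $\cO_t^{m_1}\star_t\cO_t^{m_2}\subset\cO_t^{m_1+m_2}$, and $\sfL_j^t,\sfR_j^t$ map $\cO^m_t$ to $\cO_t^{m+\up_j}$.
\item If $f$ is an LP family and $|c_\lambda|\le1$, then $\sum c_\lambda\lambda^mf_\lambda\in\cO_t^m$.
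\item The norm $\|\cdot\|_t$ is bounded on bounded subsets of $\cO_t^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), insert $\sum\psi_{\mu'}\star_t\psi_{\lambda'}$ between the two kernels and apply \eqref{eq:factor} to each term. The left-hand side of \eqref{eq:order} is then bounded by a constant times
\[
\mu^{m_1}\lambda^{m_2}\sum_{\mu',\lambda'}\epsilon(\mu,\mu')^N\epsilon(\mu',\lambda')^N\epsilon(\lambda',\lambda)^N\lesssim\mu^{m_1}\lambda^{m_2}\epsilon(\mu,\lambda)^{N-1}.
\]
The assertion on $\sfL^t_j,\sfR^t_j$ follows by moving $\xi_j$ onto the LP family. Part (2) follows from two applications of \eqref{eq:factor}.

For (3), write $k=\sum k_{\mu\lambda}$ with $k_{\mu\lambda}=\psi_\mu\star_tk\star_t\psi_\lambda$. Applying \eqref{eq:factor} to $\psi_\lambda\star_t\psi_{\lambda'}^{\dagger_t}$, we obtain
\[
\|k_{\mu\lambda}\star_tk_{\mu'\lambda'}^{\dagger_t}\|_t\lesssim\epsilon(\mu,\lambda)^2\epsilon(\lambda,\lambda')^2\epsilon(\lambda',\mu')^2 .
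\]
The same bound, with $\epsilon(\mu,\mu')$ as the middle factor, holds for $k_{\mu\lambda}^{\dagger_t}\star_tk_{\mu'\lambda'}$. The Cotlar--Stein lemma concludes the proof.
\end{proof}

\begin{lemma}\label{lem:order0}
A kernel is in $\cO_0^m$ if and only if its symbol has Sobolev order $m$.
\end{lemma}

\begin{proof}
Let $\Pi_\mu$ be the spectral projector of $(\id+\cR_x)^{1/\nu}$ for $[\mu,2\mu)$. For an LP family $f$, we claim that
\begin{equation}\label{eq:Pi}
\Pi_\mu T_{f_\lambda}=\epsilon(\mu,\lambda)^N\sum_iB_i\,T_{f^i_\lambda},
\end{equation}
with finitely many LP families $f^i$ and uniformly bounded operators $B_i$. If $\mu\le\lambda$, we iterate \eqref{eq:division} with $\sfR_j^0$. We then use the bound $\|\Pi_\mu Y\|\lesssim\mu^d$, given by (F2), for products $Y$ of the $\langle X_j\rangle_x$ of degree $d$. If $\mu>\lambda$, we insert $(\id+\cR_x)^{-N}(\id+\cR_x)^N$ after $\Pi_\mu$. This proves \eqref{eq:Pi}. Taking adjoints gives the analogous formula for $T_{f_\lambda}\Pi_\mu$.

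If $k\in\cO_0^m$, these formulas and $k=\sum\psi_{\mu'}\star_0k\star_0\psi_{\lambda'}$ give $\|\Pi_\mu T_k\Pi_\lambda\|\lesssim\lambda^m\epsilon(\mu,\lambda)^N$. The Sobolev bounds follow from Schur's test. Conversely, the same formulas show that $T_{f_\lambda}$ has norm $O(\lambda^s)$ from $L^2$ to $L^2_s$ and from $L^2_{-s}$ to $L^2$. For Sobolev order $m$, the left-hand side of \eqref{eq:order} is therefore $O(\mu^{m-s}\lambda^s)$ for every $s$.
\end{proof}

\section{Kernel estimates: comparison of the operator norms}\label{sec:compare}

From here to the end of Section~\ref{sec:global}, the pair $(\rho,\delta)$ is admissible. The aim of this section is the following estimate.

\begin{theorem}\label{thm:compare}
There are finitely many operators $A_i\in\sD^{c_i}$ and a constant $C$ such that
\[
\|k\|_{t'}\le C\sum_i\lambda^{-c_i}\|A_ik\|_t
\]
for all smooth kernels $k$, all $\lambda\ge1$ and all $t,t'\in[0,1]$.
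\end{theorem}

We first express both norms by integral operators on a fixed ball, and then compare these operators.

\subsection{Localisation}
For a ball $B\subset\bR^n$ and a function $F$ on $B\times B$, let $\|F\|_B$ be the norm of the operator on $L^2(B)$ with integral kernel $F$. If $c$ is smooth near $\overline B\times\overline B$, expanding a cut-off of $c$ in a Fourier series gives
\begin{equation}\label{eq:schur}
\|cF\|_B\lesssim\|c\|_{C^{2n+1}}\|F\|_B.
\end{equation}
The inverse of $w\mapsto p_t(y;u,w)$ is $u'\mapsto V_t(y;u,u')=p_t(E_t(y,u);-u,u')$. It scales like $p_t$ in \eqref{eq:scaling}, and $V_0(y;u,u')=(-u)*_yu'$. For small $r>0$, we set
\begin{gather*}
\Phi_t(y;u,u')=\big(E_t(y,u),V_t(y;u,u')\big),\\
\cN_{t,r}(k)=\sup_y\big\|r^Qk(\Phi_t(y;r\cdot u,r\cdot u'))\big\|_B,
\end{gather*}
where $y$ runs over a fixed neighbourhood of $x_0$.

\begin{lemma}\label{lem:localise}
For every ball $B$ and all sufficiently small $r$, we have $\cN_{t,r}(k)\lesssim\|k\|_t$. If $B$ is a sufficiently large ball centred at $0$ and $k$ is supported in $\{|v|\le r\}$, then $\|k\|_t\lesssim\cN_{t,r}(k)$. The constants do not depend on $r$ or $t$.
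\end{lemma}

\begin{proof}
Let $t>0$. In the chart $u\mapsto E_{rt}(y,u)$, the measure $dx$ is comparable to $(rt)^Qdu$, and $\Op_t(k)$ has the integral kernel
\[
r^Qk(\Phi_t(y;r\cdot u,r\cdot u'))\,|\det\partial_{u'}V_{rt}(y;u,u')|.
\]
The determinant and its reciprocal are bounded in $C^\infty$, so \eqref{eq:schur} gives the first inequality.

Let $B(y,h)=\exp_y\{|u|\le h\}$. These sets have measure comparable to $h^Q$, and $x\in B(y,h)$ is equivalent to $y\in B(x,h)$. Under the support assumption, $\Op_t(k)f$ on $B(y,rt)$ depends only on $f$ on $B(y,C_0rt)$, where $C_0$ is fixed by \eqref{eq:scaling}. Hence, if $B\supset\{|u|\le C_0\}$,
\[
\|\Op_t(k)f\|^2_{L^2(B(y,rt))}\lesssim\cN_{t,r}(k)^2\|f\|^2_{L^2(B(y,C_0rt))}.
\]
Integration in $y$ gives the second inequality. For $t=0$, the same argument applies on each group $G_yM$, using left translates of balls.
\end{proof}

\subsection{Comparison at one scale}
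We fix $B$ as in the second part of Lemma~\ref{lem:localise}.

\begin{lemma}\label{lem:scale}
There is $r_*\in(0,1]$ such that, for smooth kernels $k$ and $0<r\le r_*$,
\[
\cN_{t',r}(k)\lesssim\sum_W\|Wk\|_t,
\]
where $W$ runs over the words of length at most $4n+2$ in $r^{\up_j}D_j$ and $r^{\up_j^+}L_j$.
\end{lemma}

\begin{proof}
Fix $y$. For $\omega=(a,b)\in\bR^n\times\bR^n$, define
\[
\Gamma(\omega;u,u')=\Phi_t\big(\exp_y(r\cdot a);\ r\cdot u,\ r\cdot u'+(r^{\up_j^+}b_j)_j\big).
\]
The parameter $a$ changes the base point, and $b$ translates $u'$ by $(r^{\up_j^+-\up_j}b_j)_j$. Lemma~\ref{lem:localise}, applied to a larger ball, therefore gives
\begin{equation}\label{eq:Gamma}
\|r^Qk\circ\Gamma(\omega;\cdot,\cdot)\|_B\lesssim\|k\|_t
\end{equation}
for $\omega$ in any fixed bounded set and $r$ small. All the bounds below are uniform in $y,r,t,t'$.

\emph{Step 1: there is a map $\omega(u,u')$, bounded in $C^\infty$, such that}
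\begin{equation}\label{eq:substitute}
\Phi_{t'}(y;r\cdot u,r\cdot u')=\Gamma(\omega(u,u');u,u').
\end{equation}
Set
\[
A(u)=p_1(y;t'\cdot u,-(t\cdot u)),\qquad G(u,u')=p_t\big(\exp_yA(u);u,V_{t'}(y;u,u')\big).
\]
Then $\Phi_{t'}(y;u,u')=\Phi_t(\exp_yA(u);u,G(u,u'))$, and $\val A_j\ge\up_j$. As $r\to0$,
\[
r^{-1}\cdot G(r\cdot u,r\cdot u')\longrightarrow u*_y((-u)*_yu')=u',
\]
so $\val(G_j-u'_j)\ge\up_j^+$. We may thus take
\[
a=r^{-1}\cdot A(r\cdot u),\qquad b_j=r^{-\up_j^+}\big(G_j(r\cdot u,r\cdot u')-r^{\up_j}u_j'\big).
\]

\emph{Step 2: each derivative $\partial_{\omega_i}(k\circ\Gamma)$ is a combination of the functions $(r^{\up_j}D_jk)\circ\Gamma$ and $(r^{\up_j^+}L_jk)\circ\Gamma$, with coefficients bounded in $C^\infty$.}
Consider the unscaled map $\Theta(a,u,u')=\Phi_t(\exp_ya;u,u')$. The $j$th component of $V_t$ has valuation $\ge\up_j$ in $(u,u')$, and so do its derivatives with respect to the base point. By Lemma~\ref{lem:geom},
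\begin{align*}
\partial_{a_i}(k\circ\Theta)&=\sum_jc_{ij}\,(D_jk)\circ\Theta+\sum_jc'_{ij}\,(L_jk)\circ\Theta,\\
\partial_{u'_i}(k\circ\Theta)&=\sum_jc''_{ij}\,(L_jk)\circ\Theta,
\end{align*}
with $\val c_{ij},\val c''_{ij}\ge\up_j-\up_i$ and $\val c'_{ij}\ge\up_j$. On passing to $\Gamma$, a monomial of degree $d$ in these coefficients contributes $r^d$. The derivatives $\partial_{a_i}$ and $\partial_{b_i}$ contribute $r^{\up_i}$ and $r^{\up_i^+}$. The total exponents of $r$ for the three kinds of terms are
\[
d+\up_i\ge\up_j,\qquad d+\up_i>\up_j,\qquad d+\up_i^+>\up_j .
\]
The last two are of the form $[\alpha]$, so they are at least $\up_j^+$, as required.

\emph{Step 3: conclusion.}
Let $K=\sum_W\|Wk\|_t$. By Step 2, \eqref{eq:schur} and \eqref{eq:Gamma}, the $\omega$-derivatives of $r^Qk\circ\Gamma$ of order at most $4n+2$ have $\|\cdot\|_B$-norm $O(K)$. Multiply by a cut-off in $\omega$ equal to $1$ on the range of the map of Step 1, and expand in a Fourier series over a lattice of $\bR^{2n}$. The coefficients $F_l(u,u')$ satisfy $\|F_l\|_B\lesssim\langle l\rangle^{-4n-2}K$. By \eqref{eq:substitute},
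\[
r^Qk(\Phi_{t'}(y;r\cdot u,r\cdot u'))=\sum_le^{i\langle l,\omega(u,u')\rangle}F_l(u,u').
\]
By \eqref{eq:schur}, the norm of this sum is at most a constant times $K\sum_l\langle l\rangle^{-2n-1}$, which is $O(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
By our convention on supports, $k$ is supported in $\{|v|\le r_*/4\}$. Consider the radii $r_\ell=2^\ell\lambda^{-\rho}r_*$, $\ell\ge0$, which do not exceed $r_*$. Fix $N\in\nu\bN$ with $N>(4n+2)\up_n^+$, so that $|v|^N$ is a polynomial in $\sD^{-\rho N}$. A dyadic partition of unity gives
\[
k=\chi_1(r_0^{-1}\cdot v)\,k+\sum_{\ell\ge1}r_\ell^{-N}\chi_2(r_\ell^{-1}\cdot v)\,|v|^Nk,
\]
with fixed $\chi_1,\chi_2\in C_c^\infty(\{|v|<1\})$. In the definition of $\cN_{t',r}$, the factor $\chi_i(r^{-1}\cdot v)$ becomes $\chi_i(V_{rt'}(y;u,u'))$, which is bounded in $C^\infty$. By Lemma~\ref{lem:localise} and \eqref{eq:schur},
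\[
\|k\|_{t'}\lesssim\cN_{t',r_0}(k)+\sum_{\ell\ge1}2^{-\ell N}\cN_{t',r_\ell}\big(\lambda^{\rho N}|v|^Nk\big).
\]
We now apply Lemma~\ref{lem:scale}. The inequalities $\delta\le\rho$ and \eqref{eq:B} give
\[
r_\ell^{\up_j}\le2^{\ell\up_j}\lambda^{-\delta\up_j},\qquad r_\ell^{\up_j^+}\le2^{\ell\up_j^+}\lambda^{-\up_j}.
\]
So each letter of cost $c$ comes with the factor $\lambda^{-c}$, and the sum over $\ell$ converges by the choice of $N$.
\end{proof}

\section{Symbolic calculus for the local quantization}\label{sec:local}

We define a calculus for each $t$ and show that all of them have the same kernels. Differentiation in $t$ then gives the leading terms of the symbolic formulas.

\subsection{Composition}
\begin{definition}
A kernel $k$ belongs to $\cK_t^m$ when, for every $c$, the map $A\mapsto Ak$ takes bounded subsets of $\sD^c$ to bounded subsets of $\cO_t^{m+c}$. A subset of $\cK^m_t$ is bounded when this holds uniformly.
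\end{definition}

By definition, $\sD^c\cK_t^m\subset\cK_t^{m+c}$. If $f$ is an LP family and $A\in\sD^c$, then $(\lambda^{-c}Af_\lambda)$ is an LP family. Hence Lemma~\ref{lem:order}(2) gives
\begin{equation}\label{eq:LPsum}
\sum_\lambda c_\lambda\lambda^mf_\lambda\in\cK^m_t,\qquad\text{uniformly for }|c_\lambda|\le1.
\end{equation}

\begin{proposition}\label{prop:product}
We have $\cK_t^{m_1}\star_t\cK_t^{m_2}\subset\cK_t^{m_1+m_2}$. If $k_i\in\cK_t^{m_i}$ do not depend on $t$, then $\partial_t(k_1\star_tk_2)\in\cK_t^{m_1+m_2-\theta}$.
\end{proposition}

\begin{proof}
We claim that, for $A\in\sD^c$, the kernel $A(k_1\star_tk_2)$ is a finite sum of series
\begin{equation}\label{eq:leibniz}
\sum_l\gamma_l\,(A_{1,l}k_1)\star_t(A_{2,l}k_2),\qquad\sum_l|\gamma_l|<\infty,
\end{equation}
with $A_{i,l}$ bounded in $\sD^{c_i}$ and $c_1+c_2\le c$. By Lemma~\ref{lem:order}(1), this implies the first assertion. It suffices to prove the claim for the letters, taken as in Lemma~\ref{lem:cost}(2).

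Suppose that a smooth factor $a(x,v,w)$ of valuation $\ge d$ is inserted in \eqref{eq:product}. We write it as a sum of monomials $v^\alpha w^\beta$, $[\alpha]+[\beta]\ge d$, with smooth coefficients. After a cut-off, we expand each coefficient in a Fourier series in $w$. By the rapid decay of the Fourier coefficients, this series has the form $\sum\gamma_la_l'(x,v)a_l''(w)$, with $(\gamma_l)$ summable and $a'_l,a_l''$ bounded in $C^\infty$. So the factor $a$ produces series \eqref{eq:leibniz} of total cost at most $-\rho d$. This proves the claim for smooth functions, and for the coordinates, since $\val p_{t,j}\ge\up_j$.

The letters $\sfL^t_j$ and $\sfR^t_j$ fall on one factor, by associativity.

For $D_i$, we differentiate \eqref{eq:product}. The derivative may fall in three places.
\begin{itemize}
\item On $k_1$, it gives $(D_ik_1)\star_tk_2$.
\item On $k_2(E_t(x,v),w)$, it gives $\sum b_{ij}D_jk_2$ with $\val b_{ij}\ge\up_j-\up_i$. The cost is at most $\delta\up_j-\rho\max(\up_j-\up_i,0)$, which is at most $\delta\up_i$ because $\delta\le\rho$.
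\item On $\varphi(p_t)$, it gives $Z_i[\varphi(p_t)]$, with $Z_i$ as in Lemma~\ref{lem:geom}. Write $Z_i=\sum c_jL_j$, where $L_j$ acts on $w$ and is taken at the base point $E_t(x,v)$. Then $\val c_j\ge\up_j$. After an integration by parts, the cost is at most $(1-\rho)\up_j\le\delta\up_i$.
\end{itemize}
This proves the claim.

For $\partial_t$, only the last two kinds of terms occur. By Lemma~\ref{lem:geom}, their coefficients have valuations at least $\up_j$ and $\up_j^+$. Their costs are at most $(\delta-\rho)\up_j\le-\theta$ and $\up_j-\rho\up_j^+\le-\theta$.
\end{proof}

\begin{remark}\label{rem:leibniz}
At $t=0$, the coefficients produced by $v_j$ and $D_j$ are polynomials in $(v,w)$. So $v^\alpha D^\beta(k_1\star_0k_2)-(v^\alpha D^\beta k_1)\star_0k_2$ is a finite sum of terms $(v^{\alpha'}D^{\beta'}k_1)\star_0(A'k_2)$, of total cost at most $\delta[\beta]-\rho[\alpha]$. Here $A'$ has coefficients polynomial in $v$, and either $|\beta'|<|\beta|$, or $\beta'=\beta$ and $[\alpha']<[\alpha]$. The third kind of term above is present even at $t=0$ when $*_x$ depends on $x$.
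\end{remark}

\subsection{Independence of the deformation parameter}
\begin{theorem}\label{thm:indep}
The class $\cK_t^m$ and its bounded subsets do not depend on $t\in[0,1]$.
\end{theorem}

\begin{proof}
Fix $t$ and $t'$. Call a family $(k_\lambda)$ of smooth kernels a \emph{packet} when $(\lambda^sk_\lambda)$ is bounded in $\cK_t^s$ for every $s\in\bR$. If $A\in\sD^c$, then $(\lambda^{-c}Ak_\lambda)$ is again a packet, so $\|Ak_\lambda\|_t\lesssim\lambda^c$ by Lemma~\ref{lem:order}(3). Theorem~\ref{thm:compare} now gives
\begin{equation}\label{eq:packet}
\|k_\lambda\|_{t'}\lesssim1\qquad\text{for every packet}.
\end{equation}

We next show that the packets form a $t'$-oscillating space. Apply \eqref{eq:division} to $\psi_\mu$ and sum over $\mu$. By \eqref{eq:LPsum},
\[
\vartheta\delta_0=\sum_j\sfL^t_jh_j+h_0,\qquad h_j\in\cK_t^{-\up_j},\quad h_0\in\cK_t^{-1}.
\]
Therefore
\[
k_\lambda=\sum_j\lambda^{-\up_j}\sfL_j^t\big(\lambda^{\up_j}k_\lambda\star_th_j\big)+\lambda^{-1}\big(\lambda k_\lambda\star_th_0\big).
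\]
The kernels in parentheses are smooth, because the adjoints of the $h_j$ are also sums of LP families, hence kernels. They form packets by Proposition~\ref{prop:product}. By Lemma~\ref{lem:cost}(2), replacing $\sfL_j^t$ with $\sfL_j^{t'}$ changes the right-hand side by $\lambda^{-\eta}$ times a packet. This proves \eqref{eq:division} for $t'$. The argument for $\sfR_j^{t'}$ is the same, with multiplication on the other side.

By \eqref{eq:factor} and \eqref{eq:packet}, every packet satisfies
\begin{equation}\label{eq:packet2}
\|f_\mu\star_{t'}k_\lambda\star_{t'}g_{\mu'}\|_{t'}\lesssim\epsilon(\mu,\lambda)^N\epsilon(\lambda,\mu')^N
\end{equation}
for all LP families $f,g$ and all $N$.

Now let $k\in\cK_t^m$. By \eqref{eq:LPsum} and Proposition~\ref{prop:product}, $k_\lambda=\lambda^{-m}k\star_t\psi_\lambda$ is a packet, and $k=\sum\lambda^mk_\lambda$. Summing \eqref{eq:packet2} shows that $k\in\cO_{t'}^m$. Applying this to $Ak\in\cK_t^{m+c}$ for $A\in\sD^c$, we obtain $k\in\cK_{t'}^m$. All the constants are uniform.
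\end{proof}

We write $\cK^m$ for this common class.

\subsection{Identification with the symbols}
\begin{proposition}\label{prop:symbols}
A kernel is in $\cK^m$ if and only if its symbol is in $S^m_{\rho,\delta}(\bX)$. Near $x_0$, every symbol in $S^m_{\rho,\delta}(\bX)$ comes from the sum of an element of $\cK^m$, with arbitrarily small support, and an element of $C^\infty(U,\cS(\bR^n))$.
\end{proposition}

\begin{proof}
The symbol of an element of $\cK^m_0$ is in $S^m_{\rho,\delta}(\bX)$ by Lemma~\ref{lem:order0}.

Conversely, let $k(x,v)=\kappa_x(-v)$ come from a symbol in $S^m_{\rho,\delta}(\bX)$, with no assumption on its support. By (F2), a convolution kernel of Sobolev order $-2s_0-d$ has bounded left-invariant derivatives up to degree $d$. Since $\rho>0$, this applies to $v^\alpha D^\beta k$ for $[\alpha]$ large. Hence $k$ is smooth and of Schwartz class away from $v=0$, and $v^\alpha D^\beta k$ has any prescribed finite regularity once $[\alpha]$ is large.

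Let $a$ be smooth and compactly supported, and Taylor expand it in $v$ to high order in $av^\alpha D^\beta k$. Each polynomial term has Sobolev order $m-\rho[\alpha]+\delta[\beta]$. The remainder has as many rapidly decreasing derivatives as we wish, so it is bounded between any two prescribed Sobolev spaces. Thus $av^\alpha D^\beta k$ has Sobolev order $m-\rho[\alpha]+\delta[\beta]$, uniformly for $a$ in bounded sets. By Lemmas~\ref{lem:cost}(3), \ref{lem:order}(1) and \ref{lem:order0}, every cut-off of $k$ near $(x_0,0)$ is in $\cK_0^m$.
\end{proof}

In particular, bounded subsets of $\cK^m$ are bounded in $C^\infty(U,\mathcal E')$. Since operator norms are weakly lower semicontinuous, a distributional limit of a bounded sequence of $\cK^m$ is in $\cK^m$. So is the integral over $[0,1]$ of a bounded, weakly continuous family.

\subsection{Adjoints, changes of frame and leading terms}
Let $\bY$ be a second adapted frame. By (F1), the map $\phi_t(x,v)=t^{-1}\cdot\ln_x^\bY\exp_x^\bX(t\cdot v)$ extends smoothly to $t=0$, where it equals $\phi_0$. We denote by $\phi_{t*}k$ the push-forward of $k(x,v)dv$ by $\phi_t(x,\cdot)$. In the frame $\bY$, the kernel $\phi_{0*}k$ represents the same symbol as $k$, while $\phi_{1*}k$ represents the same operator.

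\begin{proposition}\label{prop:leading}
Let $k\in\cK^m$ and $k_i\in\cK^{m_i}$. Then $k^{\dagger_t}\in\cK^m$, and $\phi_{t*}k$ belongs to the class $\cK^m(\bY)$ defined by $\bY$. Moreover,
\[
k_1\star_1k_2-k_1\star_0k_2\in\cK^{m_1+m_2-\theta},\quad k^{\dagger_1}-k^{\dagger_0}\in\cK^{m-\theta},\quad\phi_{1*}k-\phi_{0*}k\in\cK^{m-\theta}(\bY).
\]
\end{proposition}

\begin{proof}
\emph{Products.} By Proposition~\ref{prop:product} and Theorem~\ref{thm:indep}, $\partial_t(k_1\star_tk_2)$ is bounded in $\cK^{m_1+m_2-\theta}$. We integrate over $[0,1]$.

\emph{Adjoints.} The smooth kernels $\sum_{\mu\le\lambda}k\star_0\psi_\mu$ are bounded in $\cK^m$ and converge to $k$. So it suffices to prove uniform bounds for smooth $k$. The involution $\dagger_t$ preserves \eqref{eq:order}, since it preserves LP families. Conjugation by $\dagger_t$ also preserves $\sD^c$. Indeed, it sends $v_j$ to $-v_j$ and preserves smooth functions. Up to the addition of smooth functions, it exchanges $\sfL_j^t$ and $-\sfR_j^t$, and sends $D_i$ to $\sum b_{ij}D_j$ with $\val b_{ij}\ge\up_j-\up_i$. Hence $k^{\dagger_t}\in\cK_t^m$.

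By \eqref{eq:adjoint} and Lemma~\ref{lem:geom}(2),
\[
\partial_tk^{\dagger_t}=\sum_jb_j\,(D_jk)^{\dagger_t}+(\partial_t\log J_t)\,k^{\dagger_t},\qquad\val b_j\ge\up_j .
\]
Since $J_t(x,0)=1$, the last coefficient has valuation $\ge\up_1$. The right-hand side is therefore bounded in $\cK^{m-\theta}$, and we integrate again.

\emph{Frames.} The map $\phi_{t*}$ intertwines the products $\star_t$ and the norms $\|\cdot\|_t$ of the two frames. It also preserves LP families. For (a), this is because the derivatives of $\phi_{t/\lambda}$ and of its inverse have uniform polynomial bounds on the rescaled supports. For (b), it is because (b) holds against all smooth functions. So $\phi_{t*}$ identifies the classes $\cO^m_t$.

It remains to pull back the letters of $\bY$. The coordinate $v_j$ becomes $\phi_{t,j}$, which has valuation $\ge\up_j$. Write $Y_j=\sum_{\up_l\le\up_j}c_{jl}X_l$. Then $\xi_j$ becomes $\sum t^{\up_j-\up_l}c_{jl}(x)\xi_l$, so $\sfL_j^t$ and $\sfR_j^t$ become elements of $\sD^{\up_j}$. The letter $D_j$ becomes the sum of $\sum c_{jl}D_l$, a smooth function, and the vertical field $-(\partial_v\phi_t)^{-1}Y_{j,x}\phi_t$. This field has weight $\ge0$, by the scaling argument of Lemma~\ref{lem:geom}(3). By Lemma~\ref{lem:cost}(1), the sum is in $\sD^{\delta\up_j}$. Hence $\phi_{t*}k\in\cK_t^m(\bY)$.

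Finally, $\partial_t\phi_{t*}k=\phi_{t*}(Z^\sfT k)$, where $Z=(\partial_v\phi_t)^{-1}\partial_t\phi_t$ has positive weight. Thus $Z^\sfT\in\sD^{-\theta}$, and a last integration concludes the proof.
\end{proof}

\begin{remark}
If $\up_1=1$ and $\delta<\rho$, the same computation gives the complete expansion
\[
k_1\star_1k_2-\sum_{j<N}\frac1{j!}\,\partial_t^j(k_1\star_tk_2)\big|_{t=0}\in\cK^{m_1+m_2-N(\rho-\delta)}.
\]
Indeed, in the proof of Proposition~\ref{prop:product}, $\partial_t$ acts on $k_1(x,v)k_2(y,w)$ through the operator $B=\sum b_jD_j-\sum L_j\circ c_j$ in $(y,w)$. So $\partial_t^N$ acts through sums of products $(\partial_t^{i_1}B)\cdots(\partial_t^{i_p}B)$ with $\sum(i_l+1)=N$. Differentiating the scaling relations that follow from \eqref{eq:scaling} gives $\val\partial_t^ib_j\ge\max(\up_j,i+1)$ and $\val\partial_t^ic_j\ge\up_j+i+1$. Thus $\partial_t^iB$ costs at most $-(i+1)(\rho-\delta)$, and Taylor's formula in $t$ applies.
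\end{remark}

\section{Pseudodifferential calculus on $M$}\label{sec:global}

We now prove Theorem~\ref{thm:calculus}, give the intrinsic description of the operators, and construct parametrices.

\subsection{Sobolev continuity and the global calculus}
\begin{lemma}\label{lem:order1}
A kernel $k$ is in $\cO_1^m$ if and only if $\Op_1(k)$ is continuous from $L^2_{s,loc}(M)$ to $L^2_{s-m,loc}(M)$ for all $s$.
\end{lemma}

\begin{proof}
In (F3), we may take all the integral kernels supported close to the diagonal. We have
\[
\id=B_1\Lambda_s+B_2S_s,\qquad B_1=(\id-S_s)\Lambda_s',\quad B_2=S_s.
\]
By Proposition~\ref{prop:symbols} and Theorem~\ref{thm:indep}, the localised kernels of $B_1,B_2$ are in $\cO_1^{-s}$, and those of $\Lambda_{s-m},S_{s-m}$ are in $\cO_1^{s-m}$. If $k\in\cO_1^m$, Lemma~\ref{lem:order} shows that $\Lambda_{s-m}\Op_1(k)B_i$ and $S_{s-m}\Op_1(k)B_i$ are bounded on $L^2$. By (F3), this is the required continuity.

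In particular, by Lemma~\ref{lem:order}(2), the operators of an LP family have norm $O(\lambda^s)$ from $L^2$ to $L^2_s$ and from $L^2_{-s}$ to $L^2$. The converse follows as in Lemma~\ref{lem:order0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:calculus}]
By Proposition~\ref{prop:symbols} and a partition of unity, the elements of $\Psi^m_{\rho,\delta}(\bX)$ are, up to smoothing operators, the locally finite sums of operators $\Op_1(k)$ with $k\in\cK^m$ of arbitrarily small support. Symbols have the same description up to Schwartz kernels. The latter form a $*$-ideal which is stable under changes of frame.

Part (1) is then Proposition~\ref{prop:leading} for $\phi_{0*}$ and $\phi_{1*}$. Part (3) follows from $\cK^m\subset\cO_1^m$ and Lemma~\ref{lem:order1}. Part (2) follows from Propositions~\ref{prop:product} and \ref{prop:leading} at $t=1$ and $t=0$. Here, composition with a smoothing operator is smoothing because the operators and their adjoints preserve smooth functions.

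For (4), an operator determines its kernel near $v=0$, and so determines its symbol in each frame modulo Schwartz kernels. By Proposition~\ref{prop:leading}, these local symbols agree modulo order $m-\theta$, and they respect products and adjoints to the same accuracy. A partition of unity gives the global map. Its null space is $\Psi^{m-\theta}_{\rho,\delta}(M)$, and it is onto because local quantizations can be patched together.
\end{proof}

\subsection{An intrinsic characterisation}
Let $\cI^N$ be the ideal of smooth functions $q(x,y)$ on $M\times M$ such that $Y_1\cdots Y_pq(x,\cdot)$ vanishes at $y=x$ whenever $Y_i\in\Gamma(H^{\ell_i})$ and $\ell_1+\dots+\ell_p<N$. These ideals describe a weighting along the diagonal, in the terminology of \cite{LM}. Let $\ell\ge\up_1$. A vector field on an open subset of $M\times M$ has \emph{level} $\ell$ when it preserves every $\cI^N$ and projects, under $(x,y)\mapsto x$, to a section of $H^\ell$.

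\begin{theorem}\label{thm:beals}
Let $(\rho,\delta)$ be admissible. An operator with integral kernel $K\in\mathcal D'(M\times M)$ belongs to $\Psi^m_{\rho,\delta}(M)$ if and only if the following holds. For every compactly supported $q\in\cI^N$ and all vector fields $Z_1,\dots,Z_p$ of levels $\ell_1,\dots,\ell_p$ defined near its support, the distribution $qZ_1\cdots Z_pK$ is the integral kernel of a continuous operator
\[
L^2_{s,loc}(M)\longrightarrow L^2_{s-m',loc}(M),\qquad m'=m-\rho N+\delta(\ell_1+\dots+\ell_p),
\]
for all $s\in\bR$. Here $N,p\ge0$ are arbitrary.
\end{theorem}

\begin{proof}
We use the coordinates $y=\exp_xv$. A function is in $\cI^N$ exactly when its valuation is at least $N$. One implication follows from the Taylor series $\sum_p(\sum v_jX_j)^pq/p!$, and the other from the weights of the fields $L_j^1$. Consequently, the fields of level $\ell$ are the sums of $\sum_{\up_j\le\ell}c_j(x)D_j$ and a vertical field of weight $\ge0$. They belong to $\sD^{\delta\ell}$ by Lemma~\ref{lem:cost}(1). Since $K$ and $k$ differ by a smooth positive Jacobian, the condition is necessary by Theorem~\ref{thm:indep} and Lemma~\ref{lem:order1}.

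Conversely, assume the condition. A function $q$ supported off the diagonal is in every $\cI^N$, so $K$ is smooth there. A cut-off of $K$ near $(x_0,x_0)$ acts continuously on $C^\infty$, and so defines a kernel $k$ which is smooth in $x$. By Lemma~\ref{lem:order1}, we have $av^\alpha D^\beta k\in\cO_1^{m-\rho[\alpha]+\delta[\beta]}$ for all smooth $a$. By the closed graph theorem, the Sobolev bounds are uniform for $a$ in bounded sets. Lemmas~\ref{lem:cost}(3) and \ref{lem:order}(1) give $k\in\cK_1^m$. We conclude with Theorem~\ref{thm:indep} and Proposition~\ref{prop:symbols}.
\end{proof}

\subsection{Parametrices}
In the second part of the next statement, no regularity in $x$ or $\pi$ is required of the approximate inverse.

\begin{theorem}\label{thm:parametrix}
Let $(\rho,\delta)$ be admissible with $\theta>0$. Let $P\in\Psi^m_{\rho,\delta}(M)$, and let $\sigma$ represent its principal symbol.
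\begin{enumerate}
\item $P$ has a left parametrix in $\Psi^{-m}_{\rho,\delta}(M)$ if and only if $\tau\sigma-\id\in S^{-\varepsilon}_{\rho,\delta}(\Gh M)$ for some $\tau\in S^{-m}_{\rho,\delta}(\Gh M)$ and $\varepsilon>0$.
\item $P$ has a two-sided parametrix in $\Psi^{-m}_{\rho,\delta}(M)$ if and only if there are a field $\tau$ of Sobolev order $-m$ and $\varepsilon>0$ such that $\tau\sigma-\id$ and $\sigma\tau-\id$ have Sobolev order $-\varepsilon$.
\end{enumerate}
\end{theorem}

The second part relies on the following inversion property.

\begin{lemma}\label{lem:inverse}
If $\sigma\in S^0_{\rho,\delta}(\bX)$ has an inverse of Sobolev order $0$, then $\sigma^{-1}\in S^0_{\rho,\delta}(\bX)$.
\end{lemma}

\begin{proof}
Let $k$ be the kernel of $\sigma$, now without restriction on its support, and let $T=T_k$. We first show that $T^{-1}$ acts on $\cS(\bR^n)$, locally equicontinuously in $x$. For $N\in\bN$ and $r,h\in(0,1]$, consider
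\[
\omega(u)=\Big(\frac{1+|r\cdot u|^\nu}{1+h|r\cdot u|^\nu}\Big)^N .
\]
The operator $\omega T\omega^{-1}-T$ is obtained by inserting $\omega(u)/\omega(u*_xv)-1$ in the integral defining $T$. This factor and each of its $v$-derivatives are $O(r(1+|v|)^C)$, uniformly in $u$ and $h$. We Taylor expand it in $v$. Each $T_{v^\alpha k}$ is bounded on $L^2$, and $v^\alpha k$ is a rapidly decreasing function when $[\alpha]$ is large. Hence $\|\omega T\omega^{-1}-T\|=O(r)$ on $L^2$.

For a fixed small $r$, the operator $\omega T^{-1}\omega^{-1}$ is therefore bounded uniformly in $h$. Letting $h\to0$, we see that $T^{-1}$ is bounded on $L^2$ with the weight $(1+|u|)^{N\nu}$. It is also bounded on every $L^2_s(G_xM)$. By interpolation on left translates of the unit ball, these two families of norms define the topology of $\cS$. This proves the first assertion.

The operator $T$ on $\cS$ depends smoothly on $x$. By the resolvent identity, so does $T^{-1}$, and its kernel $k'$ lies in $C^\infty(U,\cS')$. Remark~\ref{rem:leibniz} applies to $k'\star_0k=\delta_0$, because its coefficients are polynomials and the operators $T_{A'k}$ preserve $\cS$. For $(\alpha,\beta)\ne0$, it gives
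\[
v^\alpha D^\beta k'=-\sum(v^{\alpha'}D^{\beta'}k')\star_0(A'k)\star_0k'.
\]
By induction on $|\beta|$, and then on $[\alpha]$, the right-hand side has Sobolev order $\delta[\beta]-\rho[\alpha]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parametrix}]
Both conditions are necessary by Theorem~\ref{thm:calculus}(4). We prove that they are sufficient.

(1) If $k\in\cK^{m'}$, then $\sum_{\mu>\lambda}k\star_0\psi_\mu$ differs from $k$ by a smooth kernel. It is $O(\lambda^{-1})$ in $\cK^{m'+1}$ by \eqref{eq:LPsum}. So Borel's construction provides asymptotic sums in our classes. We may assume that $P$ is properly supported, and we take a properly supported $B$ with principal symbol $\tau$. Then $S=\id-BP$ has negative order, and an asymptotic sum of $\sum_{j\ge0}S^jB$ is a left parametrix.

(2) We construct a symbol as in (1). By a partition of unity in $x$, it suffices to do so locally. After multiplying by powers of $\id+\widehat\cR$, we may assume that $m=0$. Set
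\[
\varsigma=\sigma^*\sigma+(\id+\widehat\cR)^{-2\varepsilon/\nu}\in S^0_{\rho,\delta}(\bX).
\]
Since $\id-\tau\sigma$ has Sobolev order $-\varepsilon$, we have $\varsigma\ge c\,\id$ with $c>0$, locally uniformly in $x$. The field $\varrho=\tau\tau^*\varsigma-\id$ has Sobolev order $-\varepsilon$, and $\varsigma^{-1}=\tau\tau^*-\varrho\,\varsigma^{-1}$. By induction in steps of $\varepsilon$, the inverse $\varsigma^{-1}$ is bounded on $L^2_s$ for $s\ge0$. By self-adjointness, this holds for all $s$. Lemma~\ref{lem:inverse} gives $\varsigma^{-1}\in S^0_{\rho,\delta}(\bX)$, and then $\varsigma^{-1}\sigma^*\sigma-\id\in S^{-2\varepsilon}_{\rho,\delta}(\bX)$.

Thus $P$ has a left parametrix. The same argument for $P^*$ gives a right parametrix, and the two agree modulo smoothing operators.
\end{proof}

\section{Optimality of the range}\label{sec:sharp}

In this last section, $(\rho,\delta)\in[0,1]^2$ is arbitrary. Together with Theorem~\ref{thm:calculus}, the following proposition proves Theorem~\ref{thm:range}. Its first and third parts are filtered counterparts of the examples of Ching \cite{Ch} and H\"ormander \cite{H2}.

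\begin{proposition}\label{prop:necessary}
Let $\bX$ be an adapted frame on a small neighbourhood of a point $x_0$ of any filtered manifold.
\begin{enumerate}
\item If $\delta=1$, some operator in $\Psi^0_{\rho,\delta}(\bX)$ is not locally $L^2$-bounded.
\item If $\delta<1$ and $\up_1\delta<\up_n(1-\rho)$, there are an adapted frame $\bY$ and an operator in $\Psi^0_{\rho,0}(\bX)$ which is not in $\Psi^{m}_{\rho,\delta}(\bY)$ for any $m$.
\item If $\rho<\delta<1$ and $\up_1\delta\ge\up_n(1-\rho)$, some operator in $\Psi^0_{\rho,\delta}(\bX)$ is not locally $L^2$-bounded.
\end{enumerate}
\end{proposition}

The examples are built from translations along the last basis vector $e_n$, which is central in every osculating group.

\begin{lemma}\label{lem:examples}
Suppose that $|s_\lambda|\le\lambda^{-\rho\up_n}$ and $|\bX^\beta b_\lambda|\le C_\beta\lambda^{\delta[\beta]}$ for all $\beta$. Then $\sum_\lambda b_\lambda(x)\psi_\lambda(x,v-s_\lambda e_n)$ defines a symbol in $S^0_{\rho,\delta}(\bX)$, with seminorms controlled by the $C_\beta$.
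\end{lemma}

\begin{proof}
Write $v=(v-s_\lambda e_n)+s_\lambda e_n$. Then $v^\alpha D^\beta$ transforms the term of index $\lambda$ into $\lambda^{\delta[\beta]-\rho[\alpha]}$ times a finite sum of translates of LP families, with coefficients bounded in $x$ and $\lambda$. Central translations are unitary and commute with the projectors $\Pi_\mu$. By \eqref{eq:Pi} and its adjoint, the convolution operator $T$ of such a translate satisfies $\|\Pi_\mu T\Pi_{\mu'}\|\lesssim\epsilon(\mu,\lambda)^N\epsilon(\lambda,\mu')^N$. We sum over $\lambda$ and apply Schur's test.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
For $\lambda\ge2$, we have $\psi_\lambda=\vartheta(x)\chi_0(v)\lambda^Q\psi(\lambda\cdot v)$ with $0\ne\psi\in\cS$. Choose $\zeta\in C_c^\infty(\bR^n)$ with $\int\psi\zeta=1$, and set $\zeta_{y,\lambda}(x)=\zeta(\lambda\cdot\ln_yx)$. By the closed graph theorem, for (1) and (3) it suffices to find a bounded set of symbols, with kernels supported in a fixed small compact set, whose operators have unbounded norms.

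\emph{Part (1).} Let $P_\lambda=\Op_1(\psi_\lambda)$. By \eqref{eq:scaling},
\begin{equation}\label{eq:bump}
P_\lambda\zeta_{y,\lambda}(\exp_y(\lambda^{-1}\cdot u))\longrightarrow\int\psi(w)\zeta(u*_yw)\,dw
\end{equation}
uniformly for $y$ near $x_0$ and $u$ bounded. The limit is close to $1$ for small $u$, so $\|P_\lambda\zeta_{y,\lambda}\|_{L^2}^2\gtrsim\lambda^{-Q}$ for large $\lambda$. Take a number comparable to $\lambda^Q$ of such bumps with disjoint supports, and average over their signs. This gives uniformly bounded functions $h_\lambda$ such that $b_\lambda=P_\lambda h_\lambda$ satisfies $\|b_\lambda\|_{L^2}\gtrsim1$. We have $|\bX^\beta b_\lambda|\lesssim\lambda^{[\beta]}$ and
\[
\|P_\lambda^*b_\lambda\|_{L^2}\ge\|b_\lambda\|_{L^2}^2/\|h_\lambda\|_{L^2}\gtrsim1 .
\]
By Lemma~\ref{lem:examples}, the sums $P=\sum\pm\overline{b_\lambda}P_\lambda$ over $J$ large values of $\lambda$ have symbols bounded in $S^0_{\rho,1}(\bX)$, independently of $J$ and of the signs. The average of $\|P^*1\|_{L^2}^2$ over the signs is $\sum\|P_\lambda^*b_\lambda\|_{L^2}^2\gtrsim J$. This proves (1).

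\emph{Part (2).} Choose $\gamma$ with
\[
\up_1\delta<\gamma<\min\big(\up_1,\up_n(1-\rho)\big),
\]
and set
\[
s_\lambda=\lambda^{\gamma-\up_n},\qquad k(x,v)=\sum_{\mu\ge\mu_0}\psi_\mu(x,v-s_\mu e_n),
\]
with $\mu_0$ large. By Lemma~\ref{lem:examples}, $\Op_1(k)\in\Psi^0_{\rho,0}(\bX)$.

Take a smooth $g>0$ with $g(x_0)=X_1g(x_0)=1$. Let $Y_n=g^{-1}X_n$, and $Y_j=X_j$ for $j<n$. Write $\phi=\phi_1$. Since $X_n$ and $Y_n$ have the same integral curves,
\[
\phi(x,se_n)=s\,h(x,s)\,e_n,\qquad h\text{ smooth},\quad h(x,0)=g(x).
\]
The kernel of $\Op_1(k)$ in the frame $\bY$ is $k'=\phi_*k$. For $z\in\bR$, we test it as follows:
\begin{gather*}
x_\lambda(z)=\exp^\bY_{x_0}(z\lambda^{-\gamma}e_1),\qquad\zeta_\lambda(v)=\zeta\big(\lambda\cdot(v-\phi(x_0,s_\lambda e_n))\big),\\
F_\lambda(z)=\int k'(x_\lambda(z),v)\,\zeta_\lambda(v)\,dv=\int k(x_\lambda(z),v)\,\zeta_\lambda\big(\phi(x_\lambda(z),v)\big)\,dv .
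\end{gather*}

Let us compute the limit of $F_\lambda$. With $\|\cdot\|$ the Euclidean norm,
\[
\phi(x,se_n+v)=\phi(x,se_n)+\phi(x,v)+O(|s|\,\|v\|),
\]
and the inverse of $\phi(x,\cdot)$ satisfies the same estimate. As $\gamma<\up_1$, we have $s_\lambda\lambda^{-\up_1}=o(\lambda^{-\up_n})$. Also, $\lambda^\gamma(h(x_\lambda(z),s_\lambda)-h(x_0,s_\lambda))\to z$. In the variable $w$ given by $v=s_\lambda e_n+\lambda^{-1}\cdot w$, the function $\zeta_\lambda(\phi(x_\lambda(z),v))$ therefore has bounded support and converges uniformly to $\zeta(w+ze_n)$.

On this support, $v_n=s_\lambda(1+o(1))$. For $\mu\neq\lambda$, it follows that $\mu^{\up_n}|v_n-s_\mu|\gtrsim\mu^\gamma$. So the terms of $k$ with $\mu\ne\lambda$ have a bounded sum there, and they contribute $O(\lambda^{-Q})$ to $F_\lambda$. Consequently,
\[
F_\lambda(z)\longrightarrow F(z)=\int\psi(w)\zeta(w+ze_n)\,dw .
\]
The function $F$ is Schwartz, and $F(0)=1$.

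Suppose that $\Op_1(k)\in\Psi^m_{\rho,\delta}(\bY)$; we may assume $m\ge0$. Near $(x_0,0)$, the kernel $k'$ then agrees with that of a symbol in $S^m_{\rho,\delta}(\bY)$. The function $\zeta_\lambda$ is a central translate of a dilate of $\zeta$, so its $L^2_s(G_xM)$-norm is $O(\lambda^s)$ for $s\ge0$. Since $Y_{1,x}^Nk'$ has Sobolev order $m+N\delta\up_1$, the embedding in (F2) gives
\[
|F_\lambda^{(N)}(z)|\le C_N\lambda^{s_0+m-N(\gamma-\delta\up_1)},
\]
locally uniformly in $z$. For large $N$ this tends to $0$. Hence $F$ is a polynomial, which is a contradiction.

\emph{Part (3).} Fix $J\in\bN$. Let $s=\lambda^{-\delta\up_n}$ and $x_l=\exp_{x_0}(-lse_n)$ for $1\le l\le J$. Choose $b\in C_c^\infty(\{|u_n|<1/2\})$ equal to $1$ near $0$, and set
\[
k(x,v)=\sum_{l=1}^Jb(\lambda^\delta\cdot\ln_{x_l}x)\,\psi_\lambda(x,v-lse_n).
\]
Let $\lambda$ be large in terms of $J$. Then $Js\le\lambda^{-\rho\up_n}$, because $\rho<\delta$. In the chart $\lambda^\delta\cdot\ln_{x_0}$, the $x$-supports of the terms converge to the disjoint sets ${\rm supp}\,b-le_n$. By Lemma~\ref{lem:examples}, the symbols are thus bounded in $S^0_{\rho,\delta}(\bX)$ independently of $J$.

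The smooth map
\[
G(s',u,w)=\ln_{x_0}\exp_{\exp_{x'}u}(s'e_n+w),\qquad x'=\exp_{x_0}(-s'e_n),
\]
vanishes when $u=w=0$. Hence $G(s',u,w)=p_1(x_0;u,w)+O(|s'|(\|u\|+\|w\|))$. The hypotheses give $\up_n(1-\delta)<\up_n(1-\rho)\le\up_1\delta<\up_1$, so $s\lambda^{-\up_1}=o(\lambda^{-\up_n})$. By dominated convergence, and since $\delta<1$, the value
\[
\Op_1(k)\zeta_{x_0,\lambda}\big(\exp_{x_l}(\lambda^{-1}\cdot u)\big)
\]
converges for each $l$, locally uniformly in $u$, to the right-hand side of \eqref{eq:bump} with $y=x_0$. So $\Op_1(k)\zeta_{x_0,\lambda}$ has modulus at least $1/2$ on $J$ disjoint sets of measure comparable to $\lambda^{-Q}$. As $\|\zeta_{x_0,\lambda}\|_{L^2}^2\lesssim\lambda^{-Q}$, we obtain $\|k\|_1\gtrsim\sqrt J$.
\end{proof}

We end by showing that \eqref{eq:B} cannot be omitted for general weights.

\begin{ex}\label{ex:223}
Let $M$ be the Heisenberg group, with a left-invariant frame such that $[X_1,X_2]=X_3$. We give it the filtration $H^1=0$, $H^2={\rm span}(X_1,X_2)$, $H^3=TM$. The weights are $(2,2,3)$ and the osculating groups are abelian. Condition \eqref{eq:A} allows any $\rho\ge3/5$, while \eqref{eq:B} reads $\rho\ge3/4$.

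Let $\rho<3/4$. Fix $c\in C_c^\infty(0,\infty)$ with $c(1)=1$. For $a\in C_c^\infty(\bR^2)$, consider the scalar symbols
\[
\sigma_\lambda(\xi)=a\big(\xi_1/\sqrt{\xi_3},\,\xi_2/\sqrt{\xi_3}\big)\,c(\xi_3/\lambda^3).
\]
They are supported where $|\xi|\asymp\lambda$. A derivative in $\xi_1$ or $\xi_2$ gains $\lambda^{-3/2}=o(\lambda^{-2\rho})$, and a derivative in $\xi_3$ gains $\lambda^{-3}=o(\lambda^{-3\rho})$. As $\lambda\to\infty$, every $S^0_{\rho,0}$-seminorm of $\sigma_\lambda$ thus has upper limit at most $C\|a\|_{L^\infty}$, with $C$ independent of $a$.

Apart from the cut-off, the quantization of $\sigma_\lambda$ is Heisenberg convolution with its Euclidean inverse Fourier transform. These operators are conjugate to one another under the usual Heisenberg dilations, and this rescaling removes the cut-offs as $\lambda\to\infty$. Local $L^2$-boundedness of $\Psi^0_{\rho,0}(\bX)$ would therefore bound the norm of the convolution operator of $\sigma_1$ by $C\|a\|_{L^\infty}$. In the Schr\"odinger representation, this would bound the norm of the Weyl quantization of $a$ by $C\|a\|_{L^\infty}$. No such estimate holds \cite{Si}. On this manifold too, the admissible pairs are therefore exactly those for which property (ii) of Theorem~\ref{thm:range} holds.
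\end{ex}

\end{document}
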